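\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\CE}{CE}
\newcommand{\dA}{\dim_{\mathrm A}}
\newcommand{\dH}{\dim_{\mathrm H}}
\newcommand{\dCA}{\dim_{\mathrm{CA}}}
\newcommand{\dCH}{\dim_{\mathrm{CH}}}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sJp}{\mathcal J_{\mathrm{pow}}}
\newcommand{\sS}{\mathcal S}
\newcommand{\sT}{\mathcal T}
\newcommand{\sH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\title{Conformal Assouad and Hausdorff dimensions as critical exponents for combinatorial modulus}
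\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conformal dimension measures how far quasisymmetric maps can lower the dimension of a metric space. Murugan proved that the conformal Assouad dimension of a compact doubling space is a critical exponent for combinatorial modulus. We prove this for every doubling space, and show that the exponent is also the largest conformal Hausdorff dimension of a weak tangent. We then show that the conformal Hausdorff dimension of every Borel doubling space is itself a critical exponent for combinatorial modulus, with curves replaced by compact sets that are nearly connected at most scales. It follows that the two conformal dimensions agree on all quasiself-similar spaces. It also follows that conformal Hausdorff dimension can change when only power quasisymmetries are allowed, which answers a question of Murugan.
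\end{abstract}

\section{Introduction}

Let $(X,d)$ be a metric space with at least two points. Its \emph{Assouad dimension} $\dA(X,d)$ is the infimum of those $\beta>0$ for which there is a constant $C$ such that
\[
\#A\le C(R/r)^\beta
\]
whenever $0<r\le R$ and $A\subset X$ is $r$-separated with diameter at most $R$. The space is \emph{doubling} if this dimension is finite. We write $\dH$ for Hausdorff dimension, $\sH^s$ for Hausdorff measure and $B(x,r)$ for open balls. Metric notions refer to $d$ unless another metric is indicated.

\begin{definition}[Conformal gauge]
The \emph{conformal gauge} $\sJ(X)$ consists of the metrics $\theta$ on $X$ for which some homeomorphism $\eta$ of $[0,\infty)$, called a \emph{distortion function}, satisfies
\[
\frac{\theta(x,y)}{\theta(x,z)}\le\eta\Big(\frac{d(x,y)}{d(x,z)}\Big)\qquad(x,y,z\in X,\ x\ne z).
\]
We write $\theta\in\sJp(X)$ if one can take $\eta(t)=C(t^\alpha\vee t^{1/\alpha})$ with $C,\alpha\ge1$. The \emph{conformal Assouad dimension} and the \emph{conformal Hausdorff dimension} are
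\[
\dCA X=\inf_{\theta\in\sJ(X)}\dA(X,\theta),\qquad \dCH X=\inf_{\theta\in\sJ(X)}\dH(X,\theta).
\]
\end{definition}

We shall express both numbers through combinatorial modulus. For each $n\in\mathbb Z$ fix a maximal $2^{-n}$-separated set $X_n\subset X$. Put $\sS_n=X_n\times\{n\}$ and $\sS=\bigcup_n\sS_n$; this is the vertex set of the hyperbolic filling. For $v=(x,n)$ write $x_v=x$, $B_v=B(x,2^{-n})$ and $cB_v=B(x,c2^{-n})$. We identify $v$ with $x_v$ when measuring distances or testing membership in a subset of $X$. For $p>0$ and a family $\Gamma$ of subsets of $\sS$, let
\[
\Mod_p(\Gamma)=\inf\Big\{\sum_{v\in\sS}\rho(v)^p\ \Big|\ \rho:\sS\to[0,\infty),\ \sum_{v\in\gamma}\rho(v)\ge1\text{ for all }\gamma\in\Gamma\Big\}.
\]
The functions $\rho$ here are called \emph{admissible}, and $\sum_{v\in\gamma}\rho(v)$ is the \emph{$\rho$-length} of $\gamma$.

A \emph{path} in $\sS_n$ is a finite sequence of vertices with consecutive distances at most $16\cdot2^{-n}$. We also regard it as a set. For $v\in\sS_n$, let $\Gamma_k(v)$ be the family of paths in $\sS_{n+k}$ that start in $B_v$ and end outside $2B_v$. Set
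\[
M_{p,k}=\sup_{v\in\sS}\Mod_p(\Gamma_k(v)),\qquad \CE(X)=\inf\Big\{p>0\ \Big|\ \liminf_{k\to\infty}M_{p,k}=0\Big\}.
\]
For compact doubling spaces this is the exponent of \cite{Mur}: our graphs lie between the ones used there with $a=2$ and $\lambda=8,17$, and that exponent does not depend on the parameters \cite[Proposition 4.3]{Mur}.

A \emph{weak tangent} of $X$ is a complete pointed Gromov--Hausdorff limit of spaces $(X,d/\eps_j,x_j)$, where $x_j\in X$ and either $\eps_j\to0$ or $\eps_j\to\infty$. If $X$ is bounded, the second case gives only a point. Our first main result is the following.

\begin{theorem}\label{t:A}
For every doubling metric space $X$,
\[
\dCA X=\CE(X)=\inf_{\theta\in\sJp(X)}\dA(X,\theta)=\max\{\dCH T\mid T\text{ is a weak tangent of }X\}.
\]
If the common value $Q$ is positive, then some weak tangent contains a compact set $Y$ such that $\sH^Q(Y,\theta)>0$ for every $\theta\in\sJ(Y)$.
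\end{theorem}

Theorem \ref{t:A} does not determine the conformal Hausdorff dimension of $X$ itself. Curves in $X$ cannot do so either, since Cantor sets can have positive conformal Hausdorff dimension \cite{BT,Hak}. We replace curves by the following sets.

\begin{definition}[Threads]
For $x\in E\subset X$ and $r>0$, let $g_E(x,r)$ be the infimum of those $\eps>0$ for which there are points $x=z_0,z_1,\dots,z_l$ with
\[
z_0,\dots,z_{l-1}\in E,\qquad z_l\in X\setminus B(x,r),\qquad d(z_{i-1},z_i)\le\eps r\quad(1\le i\le l).
\]
Put $g_E(x,r)=0$ if $B(x,r)=X$. A \emph{penalty} is a nondecreasing function $\psi:[0,\infty)\to[0,\infty)$ with $\psi(t)\to0$ as $t\to0$. A \emph{$\psi$-thread} is a nonempty compact set $E\subset X$ such that
\[
\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\psi\big(g_E(x,2^{-n})\big)\le1\qquad\text{for every }x\in E.
\]
Let $\sT_\psi$ be the family of all $\psi$-threads. To define lengths and $\Mod_p(\sT_\psi)$, we identify $E$ with the set of $v\in\bigcup_{n\ge0}\sS_n$ such that $B_v\cap E\ne\emptyset$.
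\end{definition}

Every nondegenerate continuum is a $\psi$-thread for all $\psi$. A general thread may have gaps, but when $\psi$ is large they must be narrow at most scales. We call $X$ \emph{Borel} if it is a Borel subset of its completion. This covers complete spaces and Borel subsets of $\mathbb R^m$. Our second main result is the following.

\begin{theorem}\label{t:H}
Let $X$ be a Borel doubling metric space. Then
\[
\dCH X=\inf\{p>0\mid \Mod_p(\sT_\psi)=0\text{ for some penalty }\psi\}.
\]
More precisely, for every $p>0$:
\begin{enumerate}
\item[(a)] $\dCH X<p$ if and only if $\Mod_p(\sT_\psi)=0$ for some penalty $\psi$;
\item[(b)] $\dH(X,\theta)<p$ for some $\theta\in\sJp(X)$ if and only if $\Mod_p(\sT_\psi)=0$ for some bounded penalty $\psi$.
\end{enumerate}
\end{theorem}

Neither hypothesis on $X$ can be dropped; see Example \ref{x:sharp}.

The link between conformal Assouad dimension and combinatorial modulus is due to Keith and Laakso \cite{KL}. Carrasco Piaggio \cite{Car}, and Keith and Kleiner in unpublished work, identified the critical exponent for compact, doubling, uniformly perfect spaces. Sasaya \cite{Sas} obtained a version for infinite graphs. Murugan \cite[Theorem 1.2]{Mur} removed uniform perfectness, and his theorem is the compact case of the first two equalities in Theorem \ref{t:A}. The last equality is a conformal counterpart of the fact that the Assouad dimension of a compact Euclidean set is the largest Hausdorff dimension of a weak tangent \cite{Fur,KOR}.

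Murugan ended his paper with two questions. One asks when $\dCH X=\dCA X$. Eriksson-Bique \cite{EB} proved this equality for combinatorially Loewner spaces, and for quasiself-similar spaces that are connected and locally connected. His is the closest earlier result to the last equality of Theorem \ref{t:A}. That equality shows that the two dimensions of a doubling space agree exactly when no weak tangent has larger conformal Hausdorff dimension than the space. In the quasiself-similar case it removes the connectivity assumptions and gives positive measure at the critical exponent.

\begin{cor}\label{c:self}
Let $X$ be compact. Suppose there are $\eta$ and $\delta>0$ such that every ball with at least two points has an $\eta$-quasisymmetric embedding into $X$ whose image has diameter at least $\delta$. Then $\dCH X=\dCA X=:Q$, and $\sH^Q(X,\theta)>0$ for all $\theta\in\sJ(X)$.
\end{cor}

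The other question asks whether $\dCH X$ is unchanged when $\sJ(X)$ is replaced by $\sJp(X)$. Theorem \ref{t:H} gives a negative answer, with the largest possible discrepancy.

\begin{cor}\label{c:power}
For each integer $m\ge1$ there is a compact set $X\subset\mathbb R^m$ such that $\dCH X=0$, while $\dH(X,\theta)\ge m$ for every $\theta\in\sJp(X)$.
\end{cor}

We know of no earlier modulus characterization of $\dCH$ for general compact doubling spaces. Lower bounds have been obtained from curve families, starting with Pansu \cite{Pan} (see \cite[Chapter 4]{MT}), and from families of Cantor sets by Hakobyan \cite{Hak} and by Binder, Hakobyan and Li \cite{BHL}. Threads are relatives of the Cantor sets in \cite{BT,Hak,BHL}, and Theorem \ref{t:H} says that rich families of them are the only obstruction to lowering the dimension. Upper bounds for $\dCH$ have been obtained from weights on the filling by Miller and Tian \cite{MiT} for the Brownian sphere, and by Qiu and Wang \cite{QW} for measures.

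Since a nonempty family has $1$-modulus at least $1$, Theorem \ref{t:H} also shows that $\dCH X=0$ if $\sT_\psi=\emptyset$ for some $\psi$, and that $\dCH X\ge1$ otherwise. For Borel doubling spaces this recovers Kovalev's theorem \cite{Kov} that $\dCH X\notin(0,1)$, and decides which alternative occurs.

\subsection{Outline of the proofs}

Section \ref{s:metric} builds a metric from a choice of admissible function for each annulus. The scheme is that of \cite{KL,Car,Mur}, with two changes. We combine the local choices by a maximum. This gives each vertex a single line of ancestors and lets us bound the Assouad dimension by counting, without a homogeneous measure. We also allow arbitrarily strong contraction across large empty annuli, which produces metrics outside $\sJp(X)$.

For Hausdorff dimension, the local choices are the moves of one player in an infinite game. A winning strategy for that player gives a metric of small dimension. A winning strategy for the opponent would give a thread of finite length, which vanishing modulus rules out. Borel determinacy completes the argument. Games that compute Hausdorff dimension in a fixed metric appear in \cite{DFSU,CFJ}.

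Section \ref{s:lower} proves the lower bounds. For Theorem \ref{t:A} we choose an annulus whose modulus dominates, up to a constant, the moduli of the annuli at many smaller scales. The measure on paths dual to its modulus is then well spread at all those scales at once, and this property passes to a weak tangent.

\section{Hyperbolic filling of a doubling metric space}

From now on $X$ is doubling unless stated otherwise.

\subsection{Paths and covers}

The balls $B_v$, $v\in\sS_n$, cover $X$. Fix $\beta>\dA(X,d)$. A ball of radius $R\ge2^{-n}$ contains at most $C(2^nR)^\beta$ vertices of $\sS_n$.

Let $k\ge10$. A path in $\Gamma_k(v)$ is \emph{reduced} if its vertices are distinct and only the last one lies outside $2B_v$. Every path in $\Gamma_k(v)$ contains a reduced one. Reduced paths lie in $3B_v$, and there are finitely many of them. Hence $\Mod_p(\Gamma_k(v))$ is attained by a function supported on the vertices of $\sS_{n+k}$ in $3B_v$, where $v\in\sS_n$, and $M_{p,k}<\infty$.

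If $\sum_v\rho_j(v)^p\le2^{-j}$ for all $j\ge1$, then $\sum_j\rho_j\in\ell^p(\sS)$. This gives the familiar criterion
\begin{equation}\label{e:fug}
\Mod_p(\Gamma)=0\iff\text{some nonnegative }\rho\in\ell^p(\sS)\text{ gives every }\gamma\in\Gamma\text{ infinite length.}
\end{equation}

If $\theta\in\sJ(X)$ has distortion function $\eta$, and $A\subset A'$ are bounded sets with $\diam A>0$, then \cite[Proposition 10.8]{Hei}
\begin{equation}\label{e:diam}
\frac1{2\eta(\diam A'/\diam A)}\le\frac{\diam_\theta A}{\diam_\theta A'}\le\eta\Big(\frac{2\diam A}{\diam A'}\Big).
\end{equation}
Note also that $\eta(1)\ge1$.

\begin{lemma}\label{l:cover}
Let $\theta\in\sJ(X)$, $s>0$ and $\sH^s(X,\theta)=0$. For every $\eps>0$ there is $W\subset\bigcup_{n\ge0}\sS_n$ such that $X=\bigcup_{v\in W}B_v$ and $\sum_{v\in W}\diam_\theta(6B_v)^s<\eps$.
\end{lemma}

\begin{proof}
Cover $X$ by countably many sets $U$ with $\diam U\le1$ and $\sum_U(\diam_\theta U)^s$ as small as we wish. If $2^{-n-1}<\diam U\le2^{-n}$, take the boundedly many $v\in\sS_n$ for which $B_v$ meets $U$. For these, $U\subset6B_v$, and \eqref{e:diam} gives $\diam_\theta(6B_v)\le2\eta(24)\diam_\theta U$. If $U$ is a point, it lies in balls $B_v$ with $\diam_\theta(6B_v)$ arbitrarily small.
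\end{proof}

\subsection{Weak tangents}\label{s:tangent}

We use Gromov's compactness theorem \cite[\S6]{Gro} in the following form. Given spaces $(X,d/\eps_j,x_j)$, one can pass to a subsequence and embed them isometrically in a proper metric space $Z$, with $x_j\to o\in Z$, so that they converge to a closed set $T\subset Z$. Convergence means that each $y\in T$ is the limit of points $y_j$ of the $j$th space, and that every subsequential limit of such points lies in $T$.

The next lemma is well known (see \cite[\S6.1]{MT}). We include a proof covering both $\eps_j\to0$ and $\eps_j\to\infty$.

\begin{lemma}\label{l:tangent}
Every weak tangent $T$ of $X$ is doubling and satisfies $\dCH T\le\dCA T\le\dCA X$.
\end{lemma}

\begin{proof}
We may assume that $T$ has two distinct points $o,o'$. For each $y\in T$ fix $y_j\to y$ as above. Given $\theta\in\sJ(X)$ and a nonprincipal ultrafilter $\omega$, put
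\[
\theta'(y,z)=\lim_\omega\frac{\theta(y_j,z_j)}{\theta(o_j,o_j')}.
\]
By \eqref{e:diam} with $A'=\{y_j,z_j,o_j,o'_j\}$, this is finite and positive for $y\ne z$. So $\theta'$ is a metric on $T$ with the same distortion function as $\theta$. Every finite subset of $(T,\theta')$ is a limit of rescaled finite subsets of $(X,\theta)$. Hence $\dH(T,\theta')\le\dA(T,\theta')\le\dA(X,\theta)$. Taking $\theta=d$ shows that $T$ is doubling.
\end{proof}

\section{Construction of metrics from weights}\label{s:metric}

\subsection{Local weights on the filling}

Let $k\ge10$ be an integer. Put $a=2^k$, $r_n=a^{-n}$, $V_n=\sS_{kn}$ and $V=\bigcup_{n\in\mathbb Z}V_n$. Vertices of $V_n$ have \emph{level} $n$. For $x\in X$ fix $[x]_n\in V_n$ with $x\in B_{[x]_n}$. For $v\in V_n$ let $C(v)=\{w\in V_{n+1}\mid w\in4B_v\}$. If $v_n\in V_n$ and $v_{i+1}\in C(v_i)$ for $n\le i<N$, then
\begin{equation}\label{e:drift}
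d(v_n,v_N)\le\frac{4r_n}{1-1/a}<4.1\,r_n.
\end{equation}

We measure the empty annulus around $v\in V_n$ by
\[
G(v)=r_n^{-1}\dist\big(x_v,\,X\setminus B(x_v,r_{n+1}/2)\big),
\]
with $G(v)=0$ if this ball is all of $X$. Then
\begin{equation}\label{e:G}
G(v)\le t\quad\text{if }tB_v\text{ contains two points at distance at least }r_{n+1}.
\end{equation}
Fix a nondecreasing function $\Psi:[0,\infty)\to[4,\infty)$ that equals a constant $K$ on $[0,5]$, and put $K_v=\Psi(G(v))$. Thus $K_v\ge K$, with equality whenever $\#C(v)\ge2$.

\begin{definition}
A \emph{local weight} at $v\in V$ is a function $\sigma:C(v)\to[1/K_v,1/2]$ such that
\begin{enumerate}
\item[(W1)] $\sigma(w)=1/K_v$ if $w\notin3B_v$;
\item[(W2)] $\sum_{w\in\gamma}\sigma(w)\ge1$ for every reduced path $\gamma\in\Gamma_k(v)$.
\end{enumerate}
The \emph{trivial weight} is the local weight equal to $1/2$ on $3B_v$.
\end{definition}

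Given local weights $\sigma_v$, we look for a positive function $\pi$ on $V$ such that
\begin{align}
\pi(w)&=\max\{\pi(v)\sigma_v(w)\mid v\in V_n,\ w\in C(v)\}&&(w\in V_{n+1}),\label{e:rec}\\
\pi(w)&\le K\pi(w')&&(w,w'\in V_n,\ d(w,w')\le12r_n).\label{e:har}
\end{align}
For each $w$ we fix a maximizer $v$ in \eqref{e:rec} and call it the \emph{parent} of $w$. Ancestors and descendants refer to this choice, and each vertex counts as its own ancestor. By \eqref{e:drift},
\begin{equation}\label{e:anc}
x\in6B_u\quad\text{for every ancestor $u$ of }[x]_N.
\end{equation}
Write $\pi_n(x)=\pi([x]_n)$. If \eqref{e:rec} and \eqref{e:har} hold between levels $n$ and $N\ge n$, then
\begin{equation}\label{e:vert}
\pi_n(x)\prod_{i=n}^{N-1}K_{[x]_i}^{-1}\le\pi_N(x)\le K2^{n-N}\pi_n(x).
\end{equation}
The lower bound holds because $[x]_{i+1}\in C([x]_i)$. For the upper bound, the level $n$ ancestor $u$ of $[x]_N$ satisfies $\pi_N(x)\le2^{n-N}\pi(u)$ and $d(u,[x]_n)<7r_n$.

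\begin{lemma}\label{l:pi}
\begin{enumerate}
\item[(a)] If $\pi$ satisfies \eqref{e:har} on $V_n$ and is defined on $V_{n+1}$ by \eqref{e:rec}, then it satisfies \eqref{e:har} on $V_{n+1}$.
\item[(b)] Given local weights at all vertices of negative level, there is a positive function $\pi$ on $\bigcup_{n\le0}V_n$ satisfying \eqref{e:rec} and \eqref{e:har}.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $w\ne w'$ in $V_{n+1}$ satisfy $d(w,w')\le12r_{n+1}$, and let $v$ be the parent of $w$. If $w\in3B_v$, then $w,w'\in C(v)$. So $K_v=K$ and $\pi(w')\ge\pi(v)/K\ge\pi(w)/K$.

Otherwise $\pi(w)\le\pi(v)/K$ by (W1). Choose $v'\in V_n$ with $w'\in B_{v'}$. Then $w,w'\in C(v')$ and $d(v,v')<6r_n$. Hence
\[
\pi(w')\ge\pi(v')/K\ge\pi(v)/K^2\ge\pi(w)/K.
\]

(b) Fix $o\in X$. For $m<0$, let $\pi^m$ be constant on $V_m$, extended by \eqref{e:rec}, and normalized by $\pi^m_0(o)=1$. By (a) it satisfies \eqref{e:har}. Given $v\in V_N$ with $N\le0$, choose $n\le N$ with $d(o,v)\le r_n$. By \eqref{e:har} and \eqref{e:vert}, the numbers $\pi^m(v)$, $\pi^m_n(x_v)$, $\pi^m_n(o)$ and $1$ are comparable, with constants independent of $m\le n$. Since $V$ is countable, a subsequence of $\pi^m$ converges pointwise to a positive function as $m\to-\infty$. Both conditions pass to the limit, since the maximum in \eqref{e:rec} is over a finite set.
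\end{proof}

\subsection{The metric defined by the weights}

\begin{prop}\label{p:metric}
Let local weights be given at all vertices of $V$, and let $\pi:V\to(0,\infty)$ satisfy \eqref{e:rec} and \eqref{e:har}. There is $\theta\in\sJ(X)$ such that $\diam_\theta(6B_v)\le\pi(v)$ for all $v\in V$, and
\begin{equation}\label{e:theta}
K^{-3}\pi_n(x)\le\theta(x,y)\le\pi_n(x)\qquad\text{whenever }4r_{n+1}<d(x,y)\le4r_n.
\end{equation}
If $\Psi$ is bounded, then $\theta\in\sJp(X)$.
\end{prop}

\begin{proof}
Let $\theta(x,y)$ be the infimum of $\sum_{i=1}^m\pi(u_i)$ over all points $x=z_0,\dots,z_m=y$ and vertices $u_i\in V$ with $z_{i-1},z_i\in6B_{u_i}$. This is a pseudometric. It satisfies the diameter bound, and hence the upper bound in \eqref{e:theta}.

For the lower bound, put $r(u)=r_l$ for $u\in V_l$, and $r(x)=r(y)=0$. An \emph{$N$-chain} is a sequence $x=u_0,u_1,\dots,u_m,u_{m+1}=y$, with $m\ge0$, in which $u_1,\dots,u_m$ are vertices of level at most $N$ and
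\[
d(u_i,u_{i+1})\le6r(u_i)+6r(u_{i+1})+4r_N\qquad(0\le i\le m).
\]
Its cost is $\sum_{i=1}^m\pi(u_i)$. Each competitor for $\theta(x,y)$ gives an $N$-chain for all large $N$. We claim that every $N$-chain can be replaced by an $(N-1)$-chain of no greater cost.

Write $r=r_{N-1}$. Consider a maximal block $w_1,\dots,w_s$ of consecutive terms of level $N$, preceded by $u$ and followed by $u'$. The block is a path, and
\[
d(u,w_1)\le6r(u)+10r_N,\qquad d(w_s,u')\le6r(u')+10r_N.
\]
Choose $v_1\in V_{N-1}$ with $w_1\in B_{v_1}$, and cut the block just after its first vertex outside $2B_{v_1}$. Repeat this with the remaining part. We obtain $b\ge0$ consecutive segments belonging to $\Gamma_k(v_1),\dots,\Gamma_k(v_b)$, and a remainder that is either empty or contained in $2B_{v_{b+1}}$. By (W2) and \eqref{e:rec}, the $i$th segment costs at least $\pi(v_i)$.

Replace the block by $v_1,\dots,v_b$. If $b=0$, then $d(w_1,w_s)<3r$, so $d(u,u')\le6r(u)+6r(u')+4r$. If $b\ge1$, then
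\[
d(w_1,v_1)<r,\qquad d(v_i,v_{i+1})<3r+32r_N<4r,\qquad d(v_b,w_s)<6r.
\]
In both cases the new consecutive pairs satisfy the condition for an $(N-1)$-chain. Treating every block in this way proves the claim.

Let $n$ be as in \eqref{e:theta}. By the claim, it suffices to bound the cost of an $(n+1)$-chain from below. Since $d(x,y)>4r_{n+1}$, such a chain has $m\ge1$. The vertex $u_1$ has some level $l\le n+1$, and $d(x,u_1)\le10r_l$. By \eqref{e:har} and \eqref{e:vert},
\[
\pi(u_1)\ge K^{-1}\pi_l(x)\ge K^{-2}\pi_{n+1}(x).
\]
Applying \eqref{e:G} to the pair $x,y$ gives
\begin{equation}\label{e:age}
G([x]_{n+i})\le5a^i\qquad(i\ge0).
\end{equation}
In particular $\pi_{n+1}(x)\ge\pi_n(x)/K$. This proves \eqref{e:theta}, so $\theta$ is a metric.

Finally, let $n$ and $n+j$ be the integers attached by \eqref{e:theta} to the pairs $(x,y)$ and $(x,z)$. Then $j<1+\log_a(d(x,y)/d(x,z))$. By \eqref{e:vert}, \eqref{e:theta} and \eqref{e:age},
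\[
\frac{\theta(x,y)}{\theta(x,z)}\le K^3\frac{\pi_n(x)}{\pi_{n+j}(x)}\le
\begin{cases}K^42^j&\text{if }j\le0,\\ K^4\prod_{i=0}^{j-1}\Psi(5a^i)&\text{if }j>0.\end{cases}
\]
The right side increases with $j$ and tends to $0$ as $j\to-\infty$, so $\theta\in\sJ(X)$. If $\Psi$ is bounded, the right side is at most $K^4(2^j\vee(\sup\Psi)^j)$, so $\theta\in\sJp(X)$.
\end{proof}

\subsection{Upper bound on Assouad dimension}

Finitely many scales do not affect the Assouad dimension. We therefore work with
\[
M^\infty_{p,k}=\limsup_{|n|\to\infty}\ \sup_{v\in\sS_n}\Mod_p(\Gamma_k(v))\le M_{p,k}.
\]

\begin{prop}\label{p:A}
If $M^\infty_{p,k}<2^{-p-2}$ for some $k\ge10$, then $\dA(X,\theta)<p$ for some $\theta\in\sJp(X)$.
\end{prop}

\begin{proof}
Take $\Psi\equiv K$, with $K^{-p}\sup_v\#C(v)\le1/4$. For $v$ outside finitely many levels, an optimal function $\rho_v$ for $\Gamma_k(v)$ satisfies $\sum\rho_v^p<2^{-p-2}$. Then $\sigma_v=\rho_v\vee K^{-1}$ is a local weight with $\sum_{C(v)}\sigma_v^p\le1/2$. Choose $q\in(0,p)$ with $K^{p-q}\le2$, so that $\sum_{C(v)}\sigma_v^q\le1$. Use trivial weights on the exceptional levels. Let $\pi$ and $\theta$ be given by Lemma \ref{l:pi} and Proposition \ref{p:metric}.

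If $W$ is a finite set of descendants of $u$, none of which descends from another, then induction on the level gives
\begin{equation}\label{e:anti}
\sum_{w\in W}\pi(w)^q\le C\pi(u)^q.
\end{equation}
The constant $C$ accounts for the exceptional levels.

Let $A\subset X$ be finite with $\#A\ge2$. Suppose that, in the metric $\theta$, it is $r$-separated and has diameter at most $R$. Choose $x,y\in A$ with $d(x,y)=\diam A$, and let $n$ be as in \eqref{e:theta}. Then $\pi_n(x)\le K^3R$.

Take $N\ge n$ such that $\pi_N(z)<r$ for all $z\in A$. By \eqref{e:anc}, the level $n$ ancestors $u$ of the vertices $[z]_N$ lie within $11r_n$ of $[x]_n$. So there are boundedly many of them, and $\pi(u)\le K^4R$ for each. Let $w(z)$ be the first vertex with $\pi<r$ on the line of descent from level $n$ to $[z]_N$.

We have $z\in6B_{w(z)}$ and $\diam_\theta(6B_{w(z)})<r$, so the vertices $w(z)$ are distinct. None descends from another. Those not of level $n$ satisfy $\pi(w(z))\ge r/K$. Hence \eqref{e:anti} gives $\#A\le C'(R/r)^q$.
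\end{proof}

\subsection{Upper bound on Hausdorff dimension}

In this subsection we prove the following.

\begin{prop}\label{p:H}
Let $X$ be Borel and let $\Mod_p(\sT_\psi)=0$. Then $\dH(X,\theta)<p$ for some $\theta\in\sJ(X)$. If $\psi$ is bounded, one can take $\theta\in\sJp(X)$.
\end{prop}

We first fix the parameters. By \eqref{e:fug}, some nonnegative $\rho\in\ell^p(\sS)$ gives every $\psi$-thread infinite length. Since $\psi(t)\to0$ as $t\to0$, we can choose $k\ge10$ with
\begin{equation}\label{e:k}
\sum_{i=1}^k\psi(2^{10-i})\le k/2.
\end{equation}
Put
\[
\kappa=2\beta/p,\qquad \phi(t)=k\,\psi\big(32a^2((t\vee5)+6)\big),\qquad \Psi(t)=2^{\lceil2+4\kappa\phi(t)\rceil}.
\]
Then $\Psi$ is bounded if $\psi$ is.

For $v\in V_n$ with $n\ge0$, let $\bar\rho(v)$ be the sum of $\rho(u)$ over all $u\in\sS_j$ with $kn\le j<k(n+1)$ and $u\in6B_v$. Each such sum has boundedly many terms, and each $u$ occurs in boundedly many sums. So $\bar\rho\in\ell^p$. Define
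\[
f(v)=r_n^\kappa+(2/3)^n\bar\rho(v).
\]
A fixed ball $B$ contains $O(a^{\beta n})$ vertices of $V_n$. For $0<q<p$, H\"older's inequality gives
\[
\sum_{v\in V_n,\ v\in B}f(v)^q=O\big(a^{(\beta-\kappa q)n}+(2/3)^{qn}a^{\beta(1-q/p)n}\big).
\]
We can therefore fix $q<p$ so close to $p$ that
\begin{equation}\label{e:f}
\sum_{n\ge0}\ \sum_{v\in V_n,\ v\in B}f(v)^q<\infty\qquad\text{for every ball }B.
\end{equation}

For each $v_0\in V_0$ consider the following game. In round $n\ge0$, Player I chooses a local weight $\sigma_n$ at $v_n$ whose values are integer powers of $2$. Player II then chooses $v_{n+1}\in C(v_n)$. Put
\[
t_0=1,\qquad t_{n+1}=t_n\sigma_n(v_{n+1}).
\]
By \eqref{e:drift}, the points $x_{v_n}$ converge to a point $x$ of the completion of $X$, and $d(x,v_n)<5r_n$. Player II wins if
\[
x\in X\quad\text{and}\quad t_n\ge f(v_n)\text{ for all large }n.
\]
Otherwise Player I wins.

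At each turn the set of legal moves is finite and nonempty. The point $x$ depends continuously on the play, so the set of plays won by Player II is Borel. Martin's theorem \cite{Mar}, \cite[Theorem 20.5]{Kec} states that in an infinite two-player game of perfect information with a Borel winning set, one of the players has a winning strategy.

\begin{lemma}\label{l:game}
For every $v_0\in V_0$, Player I has a winning strategy.
\end{lemma}

\begin{proof}
Otherwise Player II has a winning strategy $\tau$. We shall construct a $\psi$-thread of finite $\rho$-length, which contradicts the choice of $\rho$.

A \emph{position} $h$ is a finite sequence of complete rounds in which Player II follows $\tau$. It has a current vertex $v(h)$ and a current number $t(h)$. There is a position $h_*$, of length $n_*$ say, such that
\begin{equation}\label{e:safe}
t(h)\ge f(v(h))\quad\text{for $h=h_*$ and for all positions $h$ extending }h_*.
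\end{equation}
Indeed, if there were none, Player I could force $t_n<f(v_n)$ infinitely often against $\tau$.

\medskip\noindent\emph{Step 1: two alternatives.}
Let $h$ be a position with $v=v(h)\in V_n$. For $w\in C(v)$, let $s(w)$ be the least value of $\sigma(w)$ among the legal moves $\sigma$ to which $\tau$ replies with $w$. Put $s(w)=\infty$ if there is no such move. We claim that one of the following holds:
\begin{enumerate}
\item[(i)] $s(w)=1/K_v$ for some $w\in C(v)$;
\item[(ii)] some path $\gamma\subset C(v)$ has diameter at least $r_n/8$ and $\sum_{w\in\gamma}s(w)\le1/2$.
\end{enumerate}
Suppose both fail. Then $s\ge2/K_v$, since the finite values of $s$ are powers of $2$. Define $\sigma(w)=\frac12(s(w)\wedge1)$ for $w\in3B_v$, and $\sigma(w)=1/K_v$ on the rest of $C(v)$.

A reduced path in $\Gamma_k(v)$ has endpoints more than $r_n$ apart and steps at most $r_n/64$. So it contains four disjoint subpaths of diameter at least $r_n/8$. Each has $\sigma$-length at least $1/4$, because (ii) fails. Thus $\sigma$ is a legal move. The reply $w$ to this move satisfies $s(w)\le\sigma(w)$. But $\sigma<s$ everywhere, and this contradiction proves the claim.

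\medskip\noindent\emph{Step 2: a compact set of finite length.}
We build a tree of positions with root $h_*$. If (i) holds at $h$, select one such vertex $w$ and call the round a \emph{jump}. Otherwise select all vertices $w$ of a path as in (ii). For each selected $w$, extend $h$ by a move that attains $s(w)$, followed by the reply $w$. These extensions are the successors of $h$. In both cases their numbers $t$ add up to at most $t(h)/2$.

Let $E$ be the set of limit points $x$ of the infinite branches. The tree is finitely branching, so $E$ is compact and nonempty. Since $\tau$ is winning, $E\subset X$.

Let $u\in\sS_j$, where $kn\le j<k(n+1)$ and $n\ge n_*$. If $B_u$ meets $E$, then $u\in6B_{v(h)}$ for some position $h$ of length $n$ in the tree. By \eqref{e:safe}, the total contribution of all such $u$ to the $\rho$-length of $E$ is at most
\[
\sum_{n\ge n_*}\ \sum_{h\text{ of length }n}\bar\rho(v(h))\le\sum_{n\ge n_*}(3/2)^n\sum_{h\text{ of length }n}t(h)\le\sum_{n\ge n_*}(3/2)^n2^{n_*-n}<\infty.
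\]
Only finitely many other vertices contribute. So $E$ has finite $\rho$-length.

\medskip\noindent\emph{Step 3: $E$ is a $\psi$-thread.}
Fix $x\in E$ and a branch with vertices $v_n$ and limit $x$. Let $\mathcal N$ be the set of jump rounds $n\ge n_*$ on this branch. For $N\ge n_*$, \eqref{e:safe} gives
\[
2^{-k\kappa N}\le f(v_N)\le t_N\le\prod_{n\in\mathcal N,\ n<N}K_{v_n}^{-1}.
\]
By the choice of $\Psi$, it follows that
\begin{equation}\label{e:budget}
\sum_{n\in\mathcal N,\ n<N}\phi(G(v_n))\le kN/4.
\end{equation}
Let $b_n$ be the sum of $\psi(g_E(x,r))$ over the $k$ radii $r=2^{i-5}r_{n+1}$, $1\le i\le k$. These are the dyadic radii in $(r_{n+1}/32,r_n/32]$. It suffices to prove that $\sum_{0\le n<N}b_n\le kN+O(1)$.

Suppose that round $n\ge n_*$ is not a jump, and let $\gamma$ be its path. Each vertex of $\gamma$ is within $5r_{n+1}$ of a point of $E$, and for $v_{n+1}$ we take this point to be $x$. These points form a chain with steps at most $26r_{n+1}$ and diameter at least $r_n/16$. One of them is at distance at least $r_n/32$ from $x$. Thus
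\[
g_E(x,2^{i-5}r_{n+1})\le26\cdot2^{5-i}\le2^{10-i}\qquad(1\le i\le k),
\]
and $b_n\le k/2$ by \eqref{e:k}.

Now let $n\in\mathcal N$ be large, and put $v=v_{n-1}$. There is $y\in X$ with $r_n/2\le d(x_v,y)\le(G(v)+1)r_{n-1}$. One of $x_v,y$ is at distance at least $r_n/4$ from $x$, and both are within $(G(v)+6)r_{n-1}$ of $x$. A chain with a single step gives $g_E(x,r)\le32a^2(G(v)+6)$ for each of the $k$ radii. Hence $b_n\le\phi(G(v_{n-1}))$.

If round $n-1$ is not a jump, then $\#C(v_{n-1})\ge2$. In that case $G(v_{n-1})\le4$ by \eqref{e:G}, so $\phi(G(v_{n-1}))\le\phi(G(v_n))$. Thus $b_n$ is always bounded by a term of \eqref{e:budget} with index $n-1$ or $n$. The jumps therefore contribute at most $kN/2+O(1)$, and the other rounds at most $kN/2+O(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:H}]
Fix a winning strategy for Player I for each $v_0\in V_0$. Use trivial weights at negative levels, and define $\pi$ up to level $0$ by Lemma \ref{l:pi}(b).

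We continue by induction on $n\ge0$. A vertex $v\in V_n$ has ancestors $v_0,\dots,v_n=v$, and the moves $\sigma_{v_0},v_1,\dots,\sigma_{v_{n-1}},v_n$ follow the strategy for $v_0$. Let $\sigma_v$ be the next move of that strategy. Then define $\pi$ and the parents on $V_{n+1}$ by \eqref{e:rec}. Lemma \ref{l:pi}(a) and Proposition \ref{p:metric} give $\theta\in\sJ(X)$, which lies in $\sJp(X)$ if $\psi$ is bounded. Along every line of descent, $\pi(v_n)=\pi(v_0)t_n$.

Let $B$ be a ball and $x\in B$. At each level only finitely many vertices $v$ satisfy $x\in6B_v$. By \eqref{e:anc} and K\"onig's lemma, there is an infinite line of descent $(v_n)_{n\ge0}$ with $x\in6B_{v_n}$ for all $n$. The corresponding play has limit $x\in X$ and is won by Player I. Hence, for infinitely many $n$,
\[
\diam_\theta(6B_{v_n})\le\pi(v_0)t_n<\pi(v_0)f(v_n).
\]
Only finitely many $v_0$ arise as $x$ ranges over $B$. So \eqref{e:f}, applied to a larger ball, gives $\sH^q(B,\theta)=0$. Therefore $\dH(X,\theta)\le q<p$.
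\end{proof}

\section{Lower bounds and the critical exponents}\label{s:lower}

\subsection{Proof of Theorem \ref{t:A}}

The first lemma is proved in \cite[\S4.1]{Mur} for compact spaces. A counting argument gives it in general.

\begin{lemma}\label{l:decay}
If $p>\dCA X$, then $M_{p,k}\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Choose $\theta\in\sJ(X)$, with distortion function $\eta$, and $q$ such that $\dA(X,\theta)<q<p$. Let $k\ge10$ and $\Gamma_k(v)\ne\emptyset$, and put $\Delta=\diam_\theta(4B_v)$. Define $\rho(w)=\diam_\theta(17B_w)/\Delta$ if $w$ lies on a reduced path in $\Gamma_k(v)$, and $\rho(w)=0$ otherwise. By \eqref{e:diam}, every reduced path has $\rho$-length at least $1/(2\eta(8))$, and $\rho\le\eta(68\cdot2^{-k})$.

Distinct vertices $w,w'$ in the support of $\rho$ satisfy $\rho(w)\Delta\le2\eta(17)\theta(w,w')$. Hence at most $C2^{jq}$ vertices have $\rho>2^{-j}$. Summing over $j$ gives
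\[
\sum_w\rho(w)^p\le C'\eta(68\cdot2^{-k})^{p-q},
\]
with $C'$ independent of $v$ and $k$.
\end{proof}

The next lemma produces a random continuum in a weak tangent. Its conclusion is a variant of the condition on measures on curves in Pansu's lower bound \cite{Pan}, \cite[\S4.1]{MT}.

\begin{lemma}\label{l:random}
Let $p>1$ and $\inf_{k\ge10}M^\infty_{p,k}>0$. There are a compact subset $Y$ of a weak tangent, a random continuum $\gamma\subset Y$ of diameter at least $1$, and a random probability measure $\lambda$ on $\gamma$, such that
\begin{equation}\label{e:random}
\mathbb P\big(\gamma\cap B(z,r)\ne\emptyset,\ \lambda(B(z,2r))<t\big)\le Ct^{p-1}
\end{equation}
for all $z\in Y$, $0<r\le1$ and $t>0$.
\end{lemma}

\begin{proof}
\emph{Step 1: choice of an annulus.}
Write $m_k=M^\infty_{p,k}$ and fix an integer $L\ge10$. There is $k\ge2L$ with $m_{k-j}\le2m_k$ for $1\le j\le L$. Otherwise $m_k<\frac12\max_{1\le j\le L}m_{k-j}$ for all $k\ge2L$, which forces $m_k\to0$.

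By the definition of the numbers $m_k$, there are $n$ with $|n|\ge L$ and $v\in\sS_n$ such that $M:=\Mod_p(\Gamma_k(v))\ge m_k/2$ and
\begin{equation}\label{e:extreme}
\Mod_p(\Gamma_{k-j}(u))\le3m_k\le6M\qquad(u\in\sS_{n+j},\ 1\le j\le L).
\end{equation}
All these families consist of paths in $\sS_{n+k}$.

\medskip\noindent\emph{Step 2: the dual measure.}
We use the standard duality for discrete modulus (see, for example, \cite{AP}). Let $p'=p/(p-1)$. Among probability measures $\nu$ on the reduced paths in $\Gamma_k(v)$, choose one that minimizes
\[
H=\sum_wF(w)^{p'},\qquad F(w)=\nu\{\gamma\mid w\in\gamma\}.
\]
Differentiating along $(1-\eps)\nu+\eps\delta_\gamma$ at $\eps=0$ shows that $\rho=F^{p'-1}/H$ is admissible. Therefore $M\le\sum\rho^p=H^{1-p}$. The mean $\rho$-length is $\sum\rho F=1$, so $\lambda=\sum_{w\in\gamma}\rho(w)\delta_{x_w}$ is almost surely a probability measure.

Let $u\in\sS_{n+j}$ with $4\le j\le L$. Let $A$ be the event that $\gamma$ meets $B_u$ and $\lambda(3B_u)\le t$, and put $F_A(w)=\nu(A\cap\{w\in\gamma\})$. Since $F_A\le F$,
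\[
\sum_{w\in3B_u}F_A(w)^{p'}\le H\sum_{w\in3B_u}F_A(w)\rho(w)=H\int_A\lambda(3B_u)\,d\nu\le Ht\,\nu(A).
\]
Each $\gamma\in A$ has diameter at least $2^{-n}$, so it contains a path of $\Gamma_{k-j}(u)$. Let $\sigma$ be optimal for that family and supported in $3B_u$. H\"older's inequality and \eqref{e:extreme} give
\[
\nu(A)^p\le\Big(\sum_w\sigma(w)F_A(w)\Big)^p\le6M\big(Ht\,\nu(A)\big)^{p-1}\le6\big(t\,\nu(A)\big)^{p-1}.
\]
Hence
\begin{equation}\label{e:discrete}
\nu(A)\le6t^{p-1}.
\end{equation}

\medskip\noindent\emph{Step 3: passage to the limit.}
Let $L\to\infty$. Along a subsequence, the spaces $(X,2^nd,x_v)$ converge to a weak tangent $(T,o)$ inside a proper space $Z$, as in \S\ref{s:tangent}. Put $Y=T\cap\overline B_Z(o,4)$.

The pairs consisting of a nonempty closed subset of $\overline B_Z(o,4)$ and a probability measure on that ball form a compact space, in the Hausdorff and weak topologies. So we may assume that the laws of $(\gamma,\lambda)$ converge weakly to a law $\mathbb P$. The rescaled paths have diameter at least $1$, and their steps tend to $0$. Hence, $\mathbb P$-almost surely, $\gamma$ is a continuum in $Y$ of diameter at least $1$ that carries $\lambda$.

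Given $z,r,t$, the set of pairs with $\gamma\cap B_Z(z,r)\ne\emptyset$ and $\lambda(\overline B_Z(z,3r/2))<t$ is open. It contains the event in \eqref{e:random}. Choose $j\ge4$ with $r/32<2^{-j}\le r/16$. In each rescaled space, boundedly many balls $B_u$ with $u\in\sS_{n+j}$ meet $B_Z(z,r)$, and these satisfy $3B_u\subset\overline B_Z(z,3r/2)$. By \eqref{e:discrete}, the open set has probability at most $Ct^{p-1}$ once $L\ge j$. This bound passes to the weak limit.
\end{proof}

In the next proof we select disjoint balls separately for each continuum, as in the admissibility condition of \cite{EB}.

\begin{lemma}\label{l:positive}
The set $Y$ in Lemma \ref{l:random} satisfies $\sH^p(Y,\theta)>0$ for every $\theta\in\sJ(Y)$.
\end{lemma}

\begin{proof}
By compactness there is $\delta>0$ such that $\diam_\theta\gamma\ge\delta$ almost surely. Let $\{B_i\}$ be a finite cover of $Y$ by balls of radius at most $1$, and put $s_i=\diam_\theta(6B_i)$.

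Given $(\gamma,\lambda)$, apply the Vitali covering lemma to the balls $B_i$ that meet $\gamma$. It gives a subfamily, indexed by $I$, such that the balls $2B_i$ are disjoint and the balls $6B_i$ cover $\gamma$. Since $\gamma$ is connected, $\sum_{i\in I}s_i\ge\delta$. Since $\sum_{i\in I}\lambda(2B_i)\le1$, the indices with $\lambda(2B_i)\ge2s_i/\delta$ contribute at most $\delta/2$ to this sum. Therefore
\[
\sum_is_i\,\mathbf 1\{\gamma\cap B_i\ne\emptyset,\ \lambda(2B_i)<2s_i/\delta\}\ge\delta/2.
\]
Taking expectations and using \eqref{e:random} gives $\sum_is_i^p\ge C^{-1}(\delta/2)^p$. By Lemma \ref{l:cover}, applied to the compact space $Y$, this excludes $\sH^p(Y,\theta)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
Put $Q=\dCA X$. Proposition \ref{p:A} and Lemma \ref{l:decay} give
\[
Q\le\inf_{\theta\in\sJp(X)}\dA(X,\theta)\le\CE(X)\le Q.
\]
By Lemma \ref{l:tangent}, $\dCH T\le Q$ for every weak tangent $T$. This finishes the proof if $Q=0$.

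Let $Q>0$. Proposition \ref{p:A} shows that $M^\infty_{Q,k}\ge2^{-Q-2}$ for all $k\ge10$. If $Q>1$, Lemmas \ref{l:random} and \ref{l:positive} provide the set $Y$.

If $Q\le1$, choose for each $k$ a reduced path in some $\Gamma_k(v)$ with $v\in\sS_n$ and $|n|\ge k$. After rescaling, a subsequence converges to a nondegenerate continuum $Y$ in a weak tangent. Then $\sH^1(Y,\theta)>0$ for all $\theta\in\sJ(Y)$, and Lemma \ref{l:tangent} forces $Q=1$.

In both cases the weak tangent $T\supset Y$ satisfies $\dCH T\ge\dCH Y\ge Q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:self}]
By \eqref{e:diam}, an $r/2$-separated subset of a ball of radius $r$ is mapped to a $\delta/(2\eta(4))$-separated subset of the compact space $X$. So $X$ is doubling. We may assume that $Q=\dCA X>0$.

Let $Y\subset T$ be given by Theorem \ref{t:A}, where $(T,o)$ is the limit of $(X,d/\eps_j,x_j)$. Choose $R$ with $Y\subset B(o,R)$, and let $f_j$ be the given embedding of $B(x_j,R\eps_j)$. In the notation of Lemma \ref{l:tangent}, put $f(y)=\lim_\omega f_j(y_j)$ for $y\in Y$. By \eqref{e:diam},
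\[
d(f(y),f(z))\ge\frac{\delta}{2\eta(2R/d_T(y,z))}>0\qquad(y\ne z).
\]
Hence $f$ is an $\eta$-quasisymmetric embedding of $Y$ into $X$. Every $\theta\in\sJ(X)$ pulls back to a metric in $\sJ(Y)$, so $\sH^Q(X,\theta)>0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:H}}

It remains to show that threads have dimension almost $1$ in any given metric of the gauge.

\begin{prop}\label{p:thread}
Let $\theta\in\sJ(X)$ and $0<s<1$. There is a penalty $\psi$ such that $\sH^s(E,\theta)>0$ for every $\psi$-thread $E$. If $\theta\in\sJp(X)$, then $\psi$ can be taken bounded.
\end{prop}

\begin{proof}
Let $\eta$ be a distortion function for $\theta$, of power form if $\theta\in\sJp(X)$. Choose $a=2^k$, $k\ge10$, so large that
\begin{equation}\label{e:a}
4\eta(24)\eta(32)\eta(48/a)^{1-s}\le e^{-1},
\end{equation}
and put $r_n=a^{-n}$. Let $\psi(t)=0$ for $t<2/a$. For $t\ge2/a$ let
\[
\psi(t)=\begin{cases}4k\big(1+\log\eta(8a^2)\big)&\text{if }\theta\in\sJp(X),\\ 4k\big(1+\log\eta(8a(1+t))\big)&\text{otherwise.}\end{cases}
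\]

Suppose that a $\psi$-thread $E$ has $\sH^s(E,\theta)=0$. For each $j\ge1$, cover $E$ by balls $B_\theta(z_{ij},t_{ij})$ with $\sum_it_{ij}^s\le4^{-j}$. The measure $\mu=\sum_{i,j}2^jt_{ij}^s\delta_{z_{ij}}$ is finite, and
\begin{equation}\label{e:density}
\sup_{t>0}t^{-s}\mu(B_\theta(x,t))=\infty\qquad\text{for every }x\in E.
\end{equation}
We shall find a point where this fails.

\medskip\noindent\emph{Step 1: choice of the point.}
Fix $n_0\ge1$ with $2r_{n_0}<\diam X$, and any $x_{n_0}\in E$. We choose $x_n\in E$ for $n>n_0$ inductively. Write
\[
\mu_n=\mu(B(x_n,r_n)),\qquad \Delta_n=\diam_\theta B(x_n,3r_n).
\]
Call $n$ \emph{good} if there is a chain $x_n=z_0,\dots,z_l$ with steps at most $r_{n+1}$ such that $z_0,\dots,z_{l-1}\in E\cap B(x_n,r_n/4)$ and $z_l\notin B(x_n,r_n/4)$. Otherwise call $n$ \emph{bad}, and put $x_{n+1}=x_n$.

If $n$ is good, let $A$ be a maximal $2r_{n+1}$-separated subset of $\{z_0,\dots,z_{l-1}\}$. For $y\in A$ put $\Delta(y)=\diam_\theta B(y,3r_{n+1})$. Every consecutive pair of the chain lies in one of these balls. So \eqref{e:diam} gives
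\[
\sum_{y\in A}\Delta(y)\ge\theta(z_0,z_l)\ge\frac{\Delta_n}{2\eta(24)},\qquad \Delta(y)\le\eta(48/a)\Delta_n.
\]
Thus $\sum_{y\in A}\Delta(y)^s\ge\eta(48/a)^{s-1}\Delta_n^s/(2\eta(24))$. The balls $B(y,r_{n+1})$, $y\in A$, are disjoint subsets of $B(x_n,r_n)$. We can therefore choose $x_{n+1}\in A$ with
\begin{equation}\label{e:gain}
\mu_{n+1}\le2\eta(24)\eta(48/a)^{1-s}(\Delta_{n+1}/\Delta_n)^s\mu_n.
\end{equation}
The points $x_n$ converge to some $x\in E$, and $d(x,x_n)\le r_n/3$.

\medskip\noindent\emph{Step 2: a recursive inequality.}
Put $D_n=\dist_\theta(x,X\setminus B(x,r_n/8))$. This sequence is positive and nonincreasing, and
\begin{equation}\label{e:D}
\theta(x,y)\le\eta\big(8d(x,y)/r_n\big)D_n\qquad(y\in X).
\end{equation}
In particular $\Delta_n\le2\eta(32)D_n$. If $n$ is good, one of $z_0,z_l$ has distance between $r_n/8$ and $r_n$ from $x$. Hence
\begin{equation}\label{e:good}
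D_n\le\Delta_n,\qquad D_n\le\eta(8a^j)D_{n+j}\quad(j\ge1)\qquad\text{for good }n.
\end{equation}
Let $c_n=0$ for good $n$, and $c_n=1+\log(D_n/D_{n+1})$ for bad $n$. Then, for every $n\ge n_0$,
\begin{equation}\label{e:iterate}
\frac{\mu_{n+1}}{D_{n+1}^s}\le e^{c_n-1}\frac{\mu_n}{D_n^s},\qquad \frac{D_n}{D_{n+1}}\le\eta(8a)e^{c_n}.
\end{equation}
For good $n$ this follows from \eqref{e:a}, \eqref{e:gain} and \eqref{e:good}. For bad $n$ it follows from $\mu_{n+1}\le\mu_n$.

\medskip\noindent\emph{Step 3: the bad indices.}
Let $n$ be bad and put $g_n=g_E(x,r_n/2)$. Since $x_{n+1}=x_n$, we have $d(x,x_n)\le r_{n+1}$. It follows that $g_n\ge2/a$. Otherwise we could prepend $x_n$ to a chain from $x$, stop at the first exit from $B(x_n,r_n/4)$, and conclude that $n$ is good. Since $r_n/2=2^{-kn-1}$ and $E$ is a $\psi$-thread,
\begin{equation}\label{e:bad}
\sum_{n\le N,\ n\text{ bad}}\frac{\psi(g_n)}{4k}\le\frac N4+o(N).
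\end{equation}
We claim that $\sum_{n\le N}c_n\le N/4+o(N)$.

Suppose first that $\theta\notin\sJp(X)$. For bad $n$ there is $y\in X$ with $r_n/2\le d(x,y)\le(1+g_n)r_n$. By \eqref{e:D}, $D_n\le\eta(8a(1+g_n))D_{n+1}$. So $c_n\le\psi(g_n)/(4k)$, and the claim follows.

Suppose next that $\theta\in\sJp(X)$. Each term of \eqref{e:bad} equals $1+\log\eta(8a^2)\ge1$, so good indices exist. If $n$ is good and $n+1,\dots,n+L$ are bad, then \eqref{e:good} and the power form of $\eta$ give
\[
\sum_{i=1}^Lc_{n+i}\le L+\log\eta(8a^{L+1})\le L\big(1+\log\eta(8a^2)\big).
\]
Summing over the runs of bad indices and using \eqref{e:bad} proves the claim.

The claim and \eqref{e:iterate} yield $\mu_N\le Ce^{-N/2}D_{N+1}^s$ for all $N\ge n_0$. Moreover, $B_\theta(x,D_N)\subset B(x,r_N/8)\subset B(x_N,r_N)$. If $D_{N+1}<t\le D_N$, then $\mu(B_\theta(x,t))\le\mu_N\le Ct^s$. If $t\le D_N$ for all $N$, then $\mu(B_\theta(x,t))\le\lim_N\mu_N=0$. Since $\mu$ is finite, this contradicts \eqref{e:density}.
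\end{proof}

\begin{proof}[Proof of Theorem \ref{t:H}]
Proposition \ref{p:H} gives one implication in each of (a) and (b).

Conversely, let $\theta\in\sJ(X)$ satisfy $\dH(X,\theta)<p$. Choose $s\in(0,1)$ with $\dH(X,\theta)<sp$, and take $\psi$ from Proposition \ref{p:thread}. It is bounded if $\theta\in\sJp(X)$. Lemma \ref{l:cover} gives covers $\{B_v\}_{v\in W_j}$ of $X$ such that the functions
\[
\rho_j(v)=(\diam_\theta B_v)^s\,\mathbf 1_{W_j}(v)
\]
satisfy $\sum_v\rho_j(v)^p\le2^{-j}$. The $\rho_j$-length of a $\psi$-thread is at least its $s$-dimensional Hausdorff content in the metric $\theta$. This content is positive and does not depend on $j$. So $\sum_j\rho_j\in\ell^p(\sS)$ gives every $\psi$-thread infinite length, and $\Mod_p(\sT_\psi)=0$ by \eqref{e:fug}.
\end{proof}

\subsection{Examples and questions}

The set below belongs to the circle of Cantor set examples in \cite{BT,Hak}. Its gaps occupy a vanishing proportion of the scales, but their relative sizes are unbounded.

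\begin{proof}[Proof of Corollary \ref{c:power}]
Let $I=\bigcup_{j\ge2}\{j^3+1,\dots,j^3+j\}$, a set of density zero. Put
\[
Y=\Big\{\sum_{n\ge1}\eps_n2^{-n}\ \Big|\ \eps_n\in\{0,1\},\ \eps_n=0\text{ for }n\in I\Big\},\qquad X=Y^m.
\]
We use the maximum norm, which gives the same gauges as the Euclidean norm.

For $j\ge2$, the first $j^3$ digits split $X$ into pieces of diameter at most $2^{-j^3-j}$, at mutual distance at least $2^{-j^3-1}$. Hence $g_E(x,2^{-j^3-j+1})\ge2^{j-2}$ whenever $x\in E\subset X$. So there are no threads for the penalty $\psi(t)=t$. Theorem \ref{t:H}(a) gives $\dCH X=0$.

Now let $\psi$ be a bounded penalty. Let $y\in Y^{m-1}$ and $x\in E_y:=Y\times\{y\}$. Varying the digits of the first coordinate in positions $j^3+j+1,\dots,(j+1)^3$ gives an arithmetic progression in $E_y$ through $x$. Its step is $2^{-(j+1)^3}$, and its diameter is at least $2^{-j^3-j-1}$. Therefore
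\[
g_{E_y}(x,2^{-n})\le2^{n-(j+1)^3}\qquad\big(j^3+j+2\le n\le(j+1)^3\big).
\]
So $g_{E_y}(x,2^{-n})\to0$ along a set of $n$ of density one, and $E_y\in\sT_\psi$. In particular $\Mod_1(\sT_\psi)\ge1$, which settles the case $m=1$ by Theorem \ref{t:H}(b).

Let $1<p<m$, and choose the free digits of $y$ independently and uniformly. For $v\in\sS_n$, $n\ge0$, the probability $F(v)$ that $E_y$ meets $B_v$ is at most $C2^{-(m-1)n+o(n)}$. Since $\#\sS_n\le C2^{mn}$ and $(m-1)p'>m$, we have $F\in\ell^{p'}$. Every admissible $\rho$ satisfies $1\le\sum\rho F\le\|\rho\|_p\|F\|_{p'}$. Thus $\Mod_p(\sT_\psi)>0$, and Theorem \ref{t:H}(b) completes the proof.
\end{proof}

\begin{example}\label{x:sharp}
Both hypotheses of Theorem \ref{t:H} are needed. Each of the following spaces has no threads for $\psi(t)=2t$, yet has positive conformal Hausdorff dimension.

(a) Let $X\subset\mathbb R$ be a Bernstein set, so that neither $X$ nor its complement contains an uncountable compact set. Then $X$ is doubling. Every nonempty compact $E\subset X$ has an isolated point $x$, and $g_E(x,r)\ge1$ for small $r$. So there are no threads.

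Every $\theta\in\sJ(X)$ extends to a metric in $\sJ(\mathbb R)$ \cite[Proposition 10.11]{Hei}. If $\sH^1(X,\theta)=0$, then $X$ lies in a $G_\delta$ set that is $\sH^1$-null for $\theta$. The complement of this set is $\sigma$-compact and misses $X$, so it is countable. This contradicts $\sH^1(\mathbb R,\theta)>0$. Hence $\dCH X=1$.

(b) Let $X=\prod_{i\ge1}\{1,\dots,i\}$, where two sequences that first differ in position $j$ are at distance $2^{-j}$. Murugan \cite[\S4]{Mur} used this compact space to show that $\dCA X=\CE(X)$ requires doubling. It is ultrametric, so $g_E(x,r)\ge1$ at all small scales, and there are no threads. The uniform product measure shows that $\dH X=\infty$. The space is also uniformly perfect, so quasisymmetric maps on it are bi-H\"older \cite[Corollary 11.5]{Hei}. Hence $\dCH X=\infty$.
\end{example}

We end with two questions. The Borel hypothesis was used only to obtain determinacy. Does Theorem \ref{t:H} hold for analytic sets without further set-theoretic axioms? Next, Binder, Hakobyan and Li \cite{BHL} computed the conformal Hausdorff dimension of Bedford--McMullen carpets with uniform fibers and asked about the remaining carpets. What value does Theorem \ref{t:H} give for them?

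\end{document}
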